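\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Cu}{\mathcal{C}u\,}
\newcommand{\Th}{\mathcal{T}h}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sect}[1]{\bigskip{\bf #1.}\ \ }
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1.}\ \ \itshape}{\par\medskip}

\begin{document}

\title{A remark on Weyl's theorem for C*-algebras of stable rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compact metric spaces $X$ are determined for which the Cuntz semigroup gives the exact distance between unitary orbits of homomorphisms from $\C(X)$ into every C*-algebra of stable rank one, the distance being measured either by the support of the conjugating unitary or in norm for all changes of gauge of the metric. They are the spaces containing no crown, and they include all compact $\R$-trees. The proof rests on a marriage theorem for Cuntz classes. The spaces for which the Cuntz semigroup merely classifies the homomorphisms are also determined.
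\end{abstract}

\sect{1}In [6], Ciuperca and Elliott related two invariants of a C*-algebra $A$ of stable rank one. The first, due to Thomsen ([21]), consists of the approximate unitary equivalence classes of homomorphisms from the continuous functions on an interval into the stabilization of $A$. The second consists of the morphisms between the corresponding Cuntz semigroups. Theorem 4.1 of [6] says that the natural map from the first to the second is a bijection, and its proof gives $d_W\le d_U\le 8d_W$ for the natural metrics. Equality, which for matrices is Weyl's theorem on the perturbation of eigenvalues, is mentioned there as a possibility.

In [19], Robert and Santiago lowered the constant to $4$, for a larger class of algebras. In [7], Ciuperca, Elliott, and Santiago replaced the interval by a tree with $N$ edges, obtaining the constant $2N+2$, and extended the bijection to inverse limits of trees. Robert ([18]) extended it to a large class of noncommutative domains. Equality of the metrics was proved in [13] for self-adjoint elements with connected spectrum in simple, unital, exact, $\mathcal Z$-stable algebras of stable rank one, and in [14] for certain other connected spectra, again in well-behaved simple algebras (see also [12]).

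The object of this note is to find all the compact metric spaces that can take the place of the interval, with no condition on $A$ beyond stable rank one. The isometric form of the theorem is governed by the absence of a finite configuration called a crown (Theorem 4.1). It holds in particular for every compact subset of an $\R$-tree, and for no geodesic space other than an $\R$-tree (Corollary 11.2). The bijection alone holds exactly when $\dim X\le1$ and $\check H^1(X;\Z)=0$ (Theorem 10.1). The main step is a version of Hall's marriage theorem, in which the sizes of sets are Cuntz classes and the matching is a unitary (Theorem 9.1). As a special case, the constants $8$ and $2N+2$ above become $1$ (Theorem 12.1).

\sect{2}Let us begin with the unitary side of the comparison. Throughout, $X$ and $Y$ are non-empty compact metric spaces. Except in Section 12, $A$ is a unital C*-algebra of stable rank one and homomorphisms are unital. We write $\approx$ for approximate unitary equivalence, $\pi^*$ for the homomorphism induced by a continuous map $\pi$, and $\ev_x$ for evaluation at $x$.

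Denote by $\Th(X,A)$ the set of approximate unitary equivalence classes of homomorphisms $\C(X)\to A$. It carries the metric (cf.~[14])
$$d_U(\varphi,\psi)=\inf_u\ \sup_f\ \|u\varphi(f)u^*-\psi(f)\|,$$
where $u$ runs over the unitaries of $A$ and $f$ over the real $1$-Lipschitz functions on $X$.

There is a more demanding way to measure the distance, modelled on the propagation of an operator in coarse geometry. Let $R\subseteq X\times Y$ be a closed relation, and let $\varphi:\C(X)\to \M_n(A)$ and $\psi:\C(Y)\to\M_n(A)$ be homomorphisms. Let us say that a sequence of unitaries $u_k\in\M_n(A)$ \emph{carries $\varphi$ to $\psi$ along $R$} if
$$\psi(g)u_k\varphi(f)\to0\quad\text{whenever } f(x)g(y)=0\text{ for all }(x,y)\in R.$$
The existence of such a sequence depends only on the approximate unitary equivalence classes, and it is preserved by direct sums. For $X=Y$, put $\Delta_r=\{(x,y):d(x,y)\le r\}$, and let $d_S(\varphi,\psi)$ be the infimum of the numbers $r$ such that $\varphi$ can be carried to $\psi$ along $\Delta_r$.

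\begin{stmt}{Lemma 2.1}
Suppose that $(u_k)$ carries $\varphi$ to $\psi$ along $R\subseteq X\times X$. If $f\in\C(X)$ is real and $|f(x)-f(y)|\le r$ on $R$, then $\limsup\|u_k\varphi(f)u_k^*-\psi(f)\|\le r$. In particular, $d_U\le d_S$.
\end{stmt}

\begin{proof}
In the algebra of bounded sequences modulo null sequences, put $a=(u_k\varphi(f)u_k^*)$ and $b=\psi(f)$. For every $t\in\R$ we have $(t-b)_+(a-r-t)_+=0$, and so $1_{]t,\infty[}(a-r)\le1_{[t,\infty[}(b)$ in the bidual. Integration with respect to $t$ gives $a-r\le b$. The same argument for $-f$ gives $b-r\le a$. The last assertion follows because the $1$-Lipschitz functions form a compact set modulo constants.
\end{proof}

\sect{3}As in [8] and [6], we regard the Cuntz semigroup $\Cu A$ as the ordered semigroup of classes $[H]$ of countably generated Hilbert $A$-modules. The following results will be used.

\begin{itemize}
\item[(C1)] $[H]\le[H']$ if and only if $H$ is isomorphic to a submodule of $H'$ ([8], Theorem 3). An isomorphism between countably generated submodules of $A^n$ can be approximated on any finite set by a unitary of $\M_n(A)$ ([6], Theorem 5).
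\item[(C2)] If $x+z\ll y+z$ then $x\le y$. Multiples of $[1]$ can be cancelled from inequalities ([20], Theorem 4.3; see Section 2 of [1]).
\item[(C3)] If $A$ is separable, then any two elements of $\Cu A$ have an infimum, and $(x+z)\wedge(y+z)=(x\wedge y)+z$. This theorem of Antoine, Perera, Robert, and Thiel ([1], Section 3) is essential in what follows.
\item[(C4)] If $\dim X\le1$, then $\Cu\C(X)$ is the semigroup of lower semicontinuous functions $X\to\{0,1,\dots,\infty\}$ ([17]).
\item[(C5)] Every morphism $\Cu\C([0,1])\to\Cu A$ preserving $[1]$ is induced by a homomorphism ([6]; see Theorem 1 of [7] for this form).
\end{itemize}

Denote by $\Hom_1(\Cu\C(X),\Cu A)$ the set of Cuntz semigroup morphisms preserving $[1]$, and by
$$\Theta:\Th(X,A)\to\Hom_1(\Cu\C(X),\Cu A)$$
the natural map. For a morphism $\alpha$ and an open set $U$, write $\alpha[U]$ for the image of the class of $\C_0(U)$. We use the same notation for homomorphisms. With $U_r=\{x:d(x,U)<r\}$, put (cf.~[12], [14])
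$$d_W(\alpha,\beta)=\inf\{r>0:\ \alpha[U]\le\beta[U_r]\text{ and }\beta[U]\le\alpha[U_r]\text{ for all open }U\}.$$
By (C4), this is a metric when $\dim X\le1$.

If $\|a-b\|<r$ for self-adjoint $a$ and $b$, then $[(a-\epsilon)_+]\le[(b+r-\epsilon)_+]$ for all real $\epsilon$ ([6], Corollary 9.1). Applying this to the function $-d(\cdot,U)$, with $\epsilon<0$ close to zero, and using Lemma 2.1, one obtains
\begin{equation}\label{order}
d_W\le d_U\le d_S .
\end{equation}

\sect{4}A \emph{crown} in a relation $R$ consists of elements $x_1,\dots,x_n$ and $y_1,\dots,y_n$, with $n\ge3$, such that
$$(x_i,y_j)\in R\iff j\equiv i\text{ or }j\equiv i+1\pmod n .$$
Let us call a metric space \emph{crown-free} if none of the relations $\Delta_r$ contains a crown. (Coincidences $x_i=y_j$ are allowed in a crown.) In combinatorics, relations without crowns are known as chordal bipartite graphs, or totally balanced matrices; see [10] and [11].

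By a \emph{gauge} we mean a continuous, non-decreasing, subadditive function $\omega:[0,\infty[\,\to[0,\infty[$ which vanishes exactly at $0$. Then $\omega\circ d$ is again a metric, with the same topology.

Finally, let us call $X$ an \emph{acyclic curve} if $\dim X\le1$ and $\check H^1(X;\Z)=0$; connectedness is not required. An equivalent condition is that every continuous map from a closed subset of $X$ to $\R/\Z$ lifts to $\R$. Indeed, $\dim X\le 1$ if and only if all such maps extend to $X$ (see [9]).

\begin{stmt}{Theorem 4.1}
For a compact metric space $(X,d)$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $X$ is crown-free.
\item[(ii)] $d_W=d_U=d_S$ on $\Th(X,A)$, for every $A$ of stable rank one.
\item[(iii)] For every gauge $\omega$, the distances computed from $\omega\circ d$ satisfy $d_W=d_U$ on $\Th(X,A)$, for every $A$ of stable rank one.
\end{itemize}
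When they hold, $\Theta$ is an isometry of $\Th(X,A)$ onto $\Hom_1(\Cu\C(X),\Cu A)$.
\end{stmt}

\begin{proof}
Let us first sort out the possible crowns. Given $r>0$, call two points \emph{adjacent} if their distance is at most $r$. A \emph{hole} is a cycle of $m\ge4$ distinct points in which two different points are adjacent only when they are consecutive. Every hole yields a crown, as follows.
\begin{itemize}
\item[(a)] If $m=2n\ge6$, list the cycle as $y_1,x_1,\dots,y_n,x_n$.
\item[(b)] If $m=2n-1\ge5$, list it as $y_1,x_1,\dots,x_{n-1},y_n$, and put $x_n=y_1$.
\item[(c)] If $m=4$, list it as $y_1,x_1,x_2,x_3$, and put $y_2=x_1$ and $y_3=x_3$.
\end{itemize}
Conversely, suppose that two points of a crown coincide; after relabelling, $x_1=y_1=o$. The ends of the walk $y_2,x_2,y_3,\dots,y_n,x_n$ are adjacent to $o$ but not to each other, and none of its other terms is adjacent to $o$. A shortest path from $y_2$ to $x_n$ through terms of this walk therefore forms a hole together with $o$. So if $\Delta_r$ contains a crown, it contains one with $2n$ distinct points, or one of type (b) or (c).

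Assume (i), and let us show that $X$ is an acyclic curve. Let $\theta:Z\to\R/\Z$ be continuous, with $Z\subseteq X$ closed. Choose $r>0$ such that, for adjacent $x,y\in Z$, the difference $\theta(y)-\theta(x)$ has a representative $c(x,y)$ in $]-\frac13,\frac13[$. The sum of $c$ around a triangle is zero. As there are no holes, every longer cycle has a chord, and by induction the sum around every cycle is zero. Hence $c(x,y)=h(y)-h(x)$ for some lift $h$ of $\theta$. This lift is continuous, since $c(x,y)\to0$ as $y\to x$.

Now let $d_W(\varphi,\psi)<r_0<r$. Then $\varphi[U]\le\psi[V]$ whenever $V$ contains every point within distance $r_0$ of a point of $U$. The relation $\Delta_r$ is a neighbourhood of $\Delta_{r_0}$ and contains no crown. By Theorem 9.1 below, $\varphi$ can be carried to $\psi$ along $\Delta_r$. Hence $d_S\le d_W$, and (ii) follows from (\ref{order}).

Each relation $\{\omega\circ d\le s\}$ is one of the relations $\Delta_r$. So $\omega\circ d$ is also crown-free, and (iii) follows too. The map $\Theta$ is surjective by Theorem 10.1 below.

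Suppose now that (i) fails. Take a crown in $\Delta_r$ of one of the three kinds above. Put
$$A=\{a\in\C([0,1],\M_n):a(0)\text{ and }a(1)\text{ are diagonal}\},$$
a one-dimensional noncommutative CW complex, which has stable rank one. Let $e_1,\dots,e_n$ be the minimal diagonal projections. Choose a path of unitaries $s(t)\in\M_n$ with $s(0)=1$ and $s(1)e_is(1)^*=e_{i+1}$, and define
$$\varphi(f)=\sum f(x_i)e_i,\qquad\psi(f)=s^*\Big(\sum f(y_j)e_j\Big)s .$$

For $P\subseteq\Z/n$, put $e_P=\sum_{i\in P}e_i$ and $Q=P\cup(P+1)$. Since complex Stiefel manifolds are connected, there is a path $w(t)$ from $e_P$ to $s(1)e_P$ with $w^*w=e_P$ and $ww^*\le e_Q$. Then $s^*w\in A$, and so $[e_P]\le[s^*e_Qs]$. The same argument applies with the two families interchanged. Hence $d_W(\varphi,\psi)\le r$.

For $0<\eta<r$, put
$$\omega(t)=\min(t/\eta,1)+\min((t-r)_+/\eta,1).$$
This is a gauge: it is $1/\eta$-Lipschitz, equals $t/\eta$ on $[0,\eta]$, and takes values in $[1,2]$ elsewhere. Choose $\eta$ so small that, for distinct points of the crown, $d'=\omega\circ d$ equals $1$ on adjacent pairs and $2$ on the others. Then $d'_W(\varphi,\psi)\le1$. We shall show that $d'_U(\varphi,\psi)>1$. This contradicts (iii). It also contradicts (ii), since $d_S(\varphi,\psi)\le r$ would give $d'_U(\varphi,\psi)\le\omega(r)=1$.

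Suppose that $d'_U(\varphi,\psi)\le1$. For a unitary $u\in A$, the projection $sue_2u^*s^*$ equals $e_2$ at $t=0$ and $e_3$ at $t=1$. At some $t$, therefore, its product with $e_2$ has norm $\frac12$. Take a minimizing sequence of unitaries, evaluate at such points, and pass to a convergent subsequence. We obtain two partitions $(p_i)$ and $(q_j)$ of $1\in\M_n$ into rank one projections, with $\|p_2q_2\|=\frac12$ and
\begin{equation}\label{test}
\Big\|\sum f(x_i)p_i-\sum f(y_j)q_j\Big\|\le1
\end{equation}
for all $f$ which are $1$-Lipschitz for $d'$. Lipschitz functions extend from subsets. So (\ref{test}) holds for every $\{-1,0,1\}$-valued function on the crown which does not take the values $1$ and $-1$ at adjacent points.

In particular, suppose that $x_i$ and $y_j$ are not adjacent, and that each occurs only once in the list $x_1,\dots,y_n$. The function $1_{\{x_i\}}-1_{\{y_j\}}$ gives $p_i+q_j\le1$, that is, $p_iq_j=0$. For a crown with distinct points it follows that
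\begin{equation}\label{three}
p_2\le q_2+q_3,\qquad q_2\le p_1+p_2,\qquad p_1q_3=0 .
\end{equation}

These relations also hold in case (b). The third follows as before. For the first, let $f$ be $1$ at $x_2$, $0$ at $y_2$ and $y_3$, and $-1$ elsewhere. Then (\ref{test}) gives $2p_2\le1+q_2+q_3$, whence $p_2\le q_2+q_3$. The second follows in the same way, with $y_2$, $x_1$, $x_2$ in place of $x_2$, $y_2$, $y_3$.

From (\ref{three}) we get $0=q_2(p_1+p_2)q_3=q_2p_2q_3$. As $p_2$ has rank one, it equals $q_2$ or $q_3$. This contradicts $\|p_2q_2\|=\frac12$.

In case (c), we have $p_2q_1=0$ as before. The function $1_{\{x_1\}}-1_{\{x_3\}}$ gives $\|b-a\|\le1$, where $a=p_1-p_3$ and $b=q_2-q_3$. Let $\xi$ be a unit vector spanning the range of $p_2$, which is the kernel of $a$. Then $b^2\xi=\xi$, so $\|(b-a)\xi\|=1$, and hence $(b-a)^2\xi=\xi$. This says that $ab\xi=0$. Thus $\xi$ is an eigenvector of $b$, and again $p_2$ equals $q_2$ or $q_3$.
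\end{proof}

\sect{5}Stable rank one makes it possible to remove a scalar direct summand. The device, polar decomposition of a corner of a unitary, is familiar from [8], [6], and [18]; we need to keep track of the correction term.

\begin{stmt}{Lemma 5.1}
Let $u=(u_{ij})_{i,j=1,2}$ be a unitary of $\M_{n+1}(A)$, in block form with $u_{11}\in\M_n(A)$, and let $\epsilon>0$. There are a unitary $w\in\M_n(A)$, a column $z$, and a row $z'$, with $\|z\|,\|z'\|\le1$, such that
$$\|w-u_{11}-zu_{21}\|<\epsilon,\qquad\|w-u_{11}-u_{12}z'\|<\epsilon .$$
\end{stmt}

\begin{proof}
Put $x=u_{11}$. The unitary part $w$ of an invertible element close enough to $x$ satisfies $\|x-w|x|\|<\epsilon$ and $\|x-|x^*|w\|<\epsilon$. Since $1-x^*x=u_{21}^*u_{21}$ and $1-xx^*=u_{12}u_{12}^*$, we may take $z=w(1+|x|)^{-1}u_{21}^*$ and $z'=u_{12}^*(1+|x^*|)^{-1}w$.
\end{proof}

\begin{stmt}{Corollary 5.2}
Let $(g_i)$ be a family of continuous functions $X\to[0,1]$, let $r_i\ge0$, and put
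$$R=\{(x,y):|g_i(x)-g_i(y)|\le r_i\text{ for all }i\}.$$
Let $v\in X$ be such that every $g_i(v)$ is $0$ or $1$. If $\varphi\oplus\ev_v$ can be carried to $\psi\oplus\ev_v$ along $R$, then so can $\varphi$ to $\psi$.
\end{stmt}

\begin{proof}
The closed set $N=\{x:(x,v)\in R\}$ satisfies $N\times N\subseteq R$. Let $(u_k)$ be the given sequence, and obtain $w_k$ from Lemma 5.1 with $\epsilon=1/k$. Suppose that $f(x)g(y)=0$ on $R$. Then $\psi(g)(u_k)_{11}\varphi(f)\to0$, and either $f$ or $g$ vanishes on $N$.

If $f$ vanishes on $N$, it is a limit of functions $f'$ with support disjoint from $N$. For each of these there is $g'$ with $g'(v)=1$ and $f'(x)g'(y)=0$ on $R$. Hence $(u_k)_{21}\varphi(f)\to0$. If $g$ vanishes on $N$, then similarly $\psi(g)(u_k)_{12}\to0$. In either case, Lemma 5.1 gives $\psi(g)w_k\varphi(f)\to0$.
\end{proof}

\sect{6}The absence of crowns will be used through a theorem of Kelly and Rival ([15]): a finite lattice whose order relation contains no crown is dismantlable. In particular, if it has more than one element, it has an element whose removal leaves a sublattice.

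It follows that such a lattice $L$, if it has at least three elements, has an element $l$ with exactly one lower cover $l^-$ and exactly one upper cover $l^+$. This is clear unless the removable element is the top or the bottom. In that case, either $L$ is a three-element chain, or one removes that element and applies induction.

The passage from relations to lattices is known for finite relations (see [2]). We give a proof in the form needed.

\begin{stmt}{Lemma 6.1}
Let $R\subseteq X\times Y$ contain no crown. For $b\subseteq Y$, put $b^*=\{x:\{x\}\times b\subseteq R\}$. Then the relation of inclusion among the sets $b^*$ contains no crown.
\end{stmt}

\begin{proof}
We have $a\subseteq b^*$ if and only if $a\times b\subseteq R$. So it is enough to show that the latter relation, between subsets of $X$ and subsets of $Y$, contains no crown.

Suppose that $(a_i),(b_j)$ is such a crown, with as few members as possible that are not singletons. There is at least one such member, and by symmetry we may take it to be $b_1$. Choose $y\in b_1$ with $a_2\times\{y\}\not\subseteq R$. Let $k$ be the least index in $\{3,\dots,n\}$ with $a_k\times\{y\}\subseteq R$; the index $n$ has this property. Then $a_1,\dots,a_k$ and $\{y\},b_2,\dots,b_k$ form a crown with fewer members that are not singletons, a contradiction.
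\end{proof}

\sect{7}We come to a comparison theorem for finite families of Hilbert modules. Its proof imitates the greedy elimination used for totally balanced matrices (cf.~[11]), with (C3) supplying the minimum.

In this section $A$ is separable, $L$ is a finite lattice, and $S$ always denotes an upward closed subset of $L$. A \emph{system} of size $n$ is a family $E=(E_S)$ of closed submodules of $A^n$. For systems of the same size, write $E\preceq F$ if the following holds: given $\epsilon>0$ and a finite subset of each $E_S$, there is one unitary $u\in\M_n(A)$ such that $\mathrm{dist}(u\xi,F_S)<\epsilon$ for every $S$ and every given $\xi\in E_S$. This relation is transitive and compatible with direct sums. Write $E\sim F$ if $E\preceq F\preceq E$.

For $m\le m'$ in $L$ and a closed submodule $H\subseteq A^n$, define the \emph{edge system} $\langle m,m';H\rangle$ by
$$\langle m,m';H\rangle_S=\begin{cases}A^n&\text{if }m\in S,\\ H&\text{if }m\notin S\text{ and }m'\in S,\\ 0&\text{if }m'\notin S.\end{cases}$$
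The \emph{point} $\delta_m$ is the system $\langle m,m;0\rangle$ of size one, and $\delta_m^n$ is the sum of $n$ copies of it. Note that $\langle m,m';0\rangle=\delta_m^n$ and $\langle m,m';A^n\rangle=\delta_{m'}^n$. Note also that a direct sum of edge systems with the same ends is an edge system. Let us call a finite direct sum of edge systems \emph{elementary}. There are three rules of calculation.

\begin{itemize}
\item[(R1)] If $H,H'\subseteq A^n$ and $[H]\le[H']$, then $\langle m,m';H\rangle\preceq\langle m,m';H'\rangle$.
\item[(R2)] If $m\le m'\le m''$ and $H\subseteq A^n$, then
$$\langle m,m';H\rangle\oplus\langle m',m'';H\rangle\sim\langle m,m'';H\rangle\oplus\delta_{m'}^n,$$
and the two sides have isomorphic modules for each $S$.
\item[(R3)] If $E\oplus\delta_m\preceq F\oplus\delta_m$, then $E\preceq F$.
\end{itemize}

Rule (R1) follows from (C1).

In (R2), for a given $S$, either both sides are $0$, or both are $A^{2n}$, or both are $H\oplus A^n$, or they are $0\oplus H$ and $H\oplus0$. Let $h\in\M_n(A)$ run through an approximate unit for the compact endomorphisms of $H$, and put
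$$w=\begin{pmatrix}(1-h^2)^{1/2}&h\\-h&(1-h^2)^{1/2}\end{pmatrix}.$$
Both $w-1$ and $w^*-1$ have range in $H\oplus H$, so $w$ and $w^*$ leave $H\oplus A^n$ invariant. Also $w(0\oplus\xi)\to\xi\oplus0$ for $\xi\in H$. This proves (R2).

For (R3), take finite subsets of the unit balls of the modules $E_S$. Choose $u$ for $E\oplus\delta_m\preceq F\oplus\delta_m$, with tolerance $\epsilon$, for the corresponding vectors $\xi\oplus0$, and also for $0\oplus1$ when $m\in S$. Then $u_{11}\xi$ is within $\epsilon$ of $F_S$. If $m\notin S$, then $\|u_{21}\xi\|<\epsilon$. If $m\in S$, then the column $u_{12}$ is within $\epsilon$ of $F_S$. In both cases the unitary $w$ of Lemma 5.1 satisfies $\mathrm{dist}(w\xi,F_S)<3\epsilon$.

\begin{stmt}{Theorem 7.1}
Suppose that the order of $L$ contains no crown. If $E$ and $F$ are elementary systems of the same size, and $[E_S]\le[F_S]$ for all $S$, then $E\preceq F$.
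\end{stmt}

\begin{proof}
Consider first the case that $E$ is a sum of points. We use induction on the number of elements of $L$. If there are at most two, every elementary system is an edge system from the bottom to the top, and (R1) applies. Otherwise take $l^-<l<l^+$ as in Section 6, and put $L'=L\setminus\{l\}$.

By (R3), we are free to add the same points to $E$ and $F$. Every element below $l$ is at most $l^-$, and every element above $l$ is at least $l^+$. So after adding points we may use (R2) to break each edge of $F$ ending at $l$ at the element $l^-$, and each edge starting at $l$ at the element $l^+$. Writing points $\delta_l$ of $F$ as $\langle l,l^+;0\rangle$, we may then suppose that
$$E=E'\oplus\delta_l^n,\qquad F=F'\oplus\langle l^-,l;H\rangle\oplus\langle l,l^+;K\rangle,$$
where $E'$ and $F'$ involve only elements of $L'$, and $H\subseteq A^p$ and $K\subseteq A^q$.

Adding $\delta_{l^-}$ to both sides can be used to increase $p$ alone, and adding $\delta_{l^+}$ to increase $q$ alone. Adding $\delta_l$ increases $n$ together with whichever of $p$ and $q$ we choose. We may therefore suppose that $n=p=q$.

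By (C3) and (C1), there is $C\subseteq A^n$ with $[C]=[H]\wedge[K]$. Put
$$F''=F'\oplus\langle l^-,l^+;C\rangle,$$
a system of the same size as $E'$. Let us check that $[E'_S]\le[F''_S]$ for each upward closed subset $S$ of $L'$.

If $l^+\notin S$, this is the hypothesis for $S$. If $l^-\in S$, it is the hypothesis for $S\cup\{l\}$, with $n[1]$ cancelled. In the remaining case, both $S$ and $S\cup\{l\}$ are upward closed in $L$. The hypothesis gives
$$[E'_S]\le[F'_S]+[K],\qquad[E'_S]+n[1]\le[F'_S]+[H]+n[1].$$
By (C2) and (C3), $[E'_S]\le[F'_S]+[C]$, as required.

By induction $E'\preceq F''$ over $L'$. This also holds over $L$, since the modules of these two systems depend only on $S\cap L'$. By (R2) and (R1),
$$E\preceq F''\oplus\delta_l^n\sim F'\oplus\langle l^-,l;C\rangle\oplus\langle l,l^+;C\rangle\preceq F .$$

Now let $E=\bigoplus\langle m_i,m_i';H_i\rangle$ be arbitrary. Write $H_i=\overline{h_iA^{n_i}}$ with $h_i\ge0$. For $\eta>0$, let $H_i^\eta$ and $G_i$ be the closed ranges of $(h_i-\eta)_+$ and $(\eta-h_i)_+$. Then
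$$[H_i^\eta]+[G_i]\le n_i[1]\le[H_i]+[G_i].$$
Form $E^\eta$ and $G$ from these modules in the same way as $E$, and put $D=\bigoplus(\delta_{m_i}^{n_i}\oplus\delta_{m_i'}^{n_i})$.

The first inequality and (R1) give $E^\eta\oplus G\preceq D$. The second gives $[D_S]\le[E_S]+[G_S]\le[F_S]+[G_S]$ for all $S$, and so $D\preceq F\oplus G$ by the case already treated. Hence
$$E^\eta\oplus D\preceq E^\eta\oplus F\oplus G\preceq F\oplus D .$$
By (R3), $E^\eta\preceq F$. Letting $\eta\to0$, we obtain $E\preceq F$.
\end{proof}

\sect{8}To apply Theorem 7.1 we must split homomorphisms into pieces, each living on a single edge of a graph. The first statement below is of a well-known kind (cf.~[22]).

\begin{stmt}{Lemma 8.1}
Let $\dim X\le1$, and let $\rho,\rho':B\to\M_n(\C(X))$ be homomorphisms which are unitarily equivalent at each point of $X$. Then $\rho\approx\rho'$.
\end{stmt}

\begin{proof}
Fix a finite subset of the unit ball of $B$, and $0<\eta<1$. The set $P_z$ of unitaries conjugating $\rho_z$ to $\rho'_z$ is a coset of the unitary group of a finite-dimensional C*-algebra. Its open $\eta$-neighbourhood $N_z$ in $\mathrm U(n)$ is therefore path connected. By compactness and continuity, $z$ has a neighbourhood $W_z$ such that, for $x\in W_z$, we have $P_x\subseteq N_z$, and every element of $N_z$ conjugates $\rho_x$ to $\rho'_x$ within $3\eta$ on the finite set.

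Choose a finite open cover $(U_i)$ of multiplicity at most two, so fine that the union of any two intersecting members lies in some $W_z$. Pick $x_i\in U_i$ and $u_i\in P_{x_i}$. For each intersecting pair, join $u_i$ to $u_j$ within the corresponding $N_z$. This defines a map from the nerve of the cover to $\mathrm U(n)$. Its composite with the map from $X$ to the nerve given by a partition of unity conjugates $\rho$ to $\rho'$ within $3\eta$ on the finite set.
\end{proof}

A \emph{graph} $\Gamma$ will mean a finite simplicial complex of dimension at most one, realized in $\R^V$, where $V$ is its set of vertices. Call a continuous map $\pi:X\to\Gamma$ \emph{liftable} if $\theta\circ\pi$ lifts to $\R$ for every continuous $\theta:\Gamma\to\R/\Z$. This is automatic when $X$ is an acyclic curve. The addition of points in the next theorem plays a role similar to that of the adjunction of units in [18].

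\begin{stmt}{Theorem 8.2}
Let $\dim X\le1$, let $\Gamma$ be a connected graph, and let $\pi:X\to\Gamma$ be liftable. There are vertices $v_1,\dots,v_p$ and continuous maps $\pi_0,\dots,\pi_p:X\to\Gamma$, each with image in a single closed edge or vertex, such that
$$\{\pi(x),v_1,\dots,v_p\}=\{\pi_0(x),\dots,\pi_p(x)\}\qquad(x\in X),$$
counting multiplicities. Consequently,
$$\pi^*\oplus\ev_{v_1}\oplus\dots\oplus\ev_{v_p}\approx\pi_0^*\oplus\dots\oplus\pi_p^* .$$
\end{stmt}

\begin{proof}
For an edge $e$, with ends $e^-$ and $e^+$, let $\theta_e:\Gamma\to\R/\Z$ take $(1-t)e^-+te^+$ to $t$ and vanish off $e$. Let $h_e$ be a continuous lift of $\theta_e\circ\pi$. The function
$$\pi-\sum_eh_e\,(e^+-e^-)$$
takes values in $\Z^V$, with coordinate sum one, and so it is locally constant. As $\Gamma$ is connected, any two of its values differ by an integral combination of the vectors $e^+-e^-$. Changing the $h_e$ by locally constant integer functions, we may suppose that it is constant. Adding integers, we may also suppose that $0\le h_e\le N$ for some integer $N$.

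For $0\le k<N$, put
$$t_{e,k}=\min((h_e-k)_+,1),\qquad\pi_{e,k}=(1-t_{e,k})e^-+t_{e,k}e^+ .$$
Since $\sum_kt_{e,k}=h_e$, the difference $\sum\pi_{e,k}-\pi$ is a constant vector $z\in\Z^V$.

If $\pi(x)$ is a vertex, so are all the points $\pi_{e,k}(x)$. Otherwise exactly one of these is not a vertex, and it equals $\pi(x)$. Hence the formal sum of the points $\pi_{e,k}(x)$, minus the point $\pi(x)$, is the combination of vertices with coefficients $z$. The positive coefficients give the vertices $v_j$. The negative ones give constant maps, to be adjoined to the $\pi_{e,k}$. The last assertion follows from Lemma 8.1.
\end{proof}

\sect{9}The marriage theorem used in the proof of Theorem 4.1 can now be established. For a relation $R_0$ and a set $U$, write $R_0(U)=\{y:(x,y)\in R_0\text{ for some }x\in U\}$.

\begin{stmt}{Theorem 9.1}
Let $X$ and $Y$ be acyclic curves, and let $R_0\subseteq R$ be closed subsets of $X\times Y$. Suppose that $R$ is a neighbourhood of $R_0$ and contains no crown. Let $\varphi:\C(X)\to A$ and $\psi:\C(Y)\to A$ be homomorphisms such that
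$$\varphi[U]\le\psi[V]\quad\text{for all open sets $U$ and $V$ with }R_0(U)\subseteq V .$$
Then $\varphi$ can be carried to $\psi$ along $R$.
\end{stmt}

\begin{proof}
Choose finite open covers $(U_i)$ of $X$ and $(V_j)$ of $Y$, of multiplicity at most two, so fine that $U_i\times V_j\subseteq R$ whenever $U_i\times V_j$ meets $R_0$.

For a non-empty set $\tau$ of indices $j$, put $\mu_\tau=(\bigcap_{j\in\tau}V_j)^*$, in the notation of Lemma 6.1. Let $L$ consist of $X$ and all intersections of the sets $\mu_\tau$. It is a finite lattice under inclusion. All its members have the form $b^*$, so its order contains no crown. For a non-empty set $\sigma$ of indices $i$, let $\lambda_\sigma$ be the least member of $L$ containing $\bigcup_{i\in\sigma}U_i$. Both $\lambda_\sigma$ and $\mu_\tau$ increase with the set of indices.

Put $\lambda(x)=\lambda_{\{i:\,x\in U_i\}}$ and $\mu(y)=\mu_{\{j:\,y\in V_j\}}$. By construction,
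\begin{equation}\label{sandwich}
(x,y)\in R_0\ \Longrightarrow\ \lambda(x)\subseteq\mu(y)\ \Longrightarrow\ (x,y)\in R .
\end{equation}
For upward closed $S\subseteq L$, the sets $U_S=\lambda^{-1}(S)$ and $V_S=\mu^{-1}(S)$ are open, and $R_0(U_S)\subseteq V_S$. Hence $\varphi[U_S]\le\psi[V_S]$. Only these finitely many inequalities will be used. Stable rank one is separably inheritable ([3], II.8.5), so we may suppose that $A$ is separable.

Let $\Gamma\subseteq\R^L$ be the graph with vertex set $L$ and an edge for each pair $m<m'$. It is connected. Choose continuous functions $f_i\ge0$ with $\{f_i>0\}=U_i$ and $\max_if_i=1$. Regarding elements of $L$ as basis vectors, put
$$\pi(x)=\int_0^1\lambda_{\{i:\,f_i(x)>s\}}\,ds .$$
This is a continuous map $X\to\Gamma$, and the largest element of $L$ occurring in $\pi(x)$ is $\lambda(x)$. Construct $\pi':Y\to\Gamma$ from the $\mu_\tau$ in the same way.

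Let $g_S\in\C(\Gamma)$ be the sum of the coordinates belonging to $S$. To a homomorphism $\rho:\C(\Gamma)\to\M_n(A)$, associate the system with modules $\overline{\rho(g_S)A^n}$. Approximately unitarily equivalent homomorphisms give equivalent systems with the same Cuntz classes. Evaluation at a vertex gives a point, and a homomorphism factoring through a closed edge gives an edge system.

The systems $E$ and $F$ associated to $\varphi\pi^*$ and $\psi\pi'^*$ are
$$E_S=\overline{\varphi(\C_0(U_S))A},\qquad F_S=\overline{\psi(\C_0(V_S))A}.$$
By Theorem 8.2, there is a sum of points $D$ such that $E\oplus D$ and $F\oplus D$ are both equivalent to elementary systems, with the same Cuntz classes. By Theorem 7.1 and (R3), $E\preceq F$. Hence there are unitaries $u_k\in A$ with $\mathrm{dist}(u_k\xi,F_S)\to0$ for all $S$ and all $\xi\in E_S$.

Let $f(x)g(y)=0$ on $R$. If $f(x)\ne0$, put $S=\{m\in L:m\supseteq\lambda(x)\}$. Then $x\in U_S$, and $g$ vanishes on $V_S$ by (\ref{sandwich}). So $\psi(g)F_S=0$, and $\psi(g)u_k\varphi(f')\to0$ for every $f'\in\C_0(U_S)$. By a partition of unity, $f$ is a uniform limit of finite sums of such functions $f'$. Thus $\psi(g)u_k\varphi(f)\to0$.
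\end{proof}

For finite $X$ and $Y$ one may take $R_0=R$, and the theorem is Hall's theorem for two families of projections. The example in the proof of Theorem 4.1 shows that it then fails for every relation containing a crown.

\sect{10}The next theorem supplies the surjectivity in Theorem 4.1, and gives the exact range of the bijection of [6] among commutative domains. For inverse limits of trees, the implication from (i) to (ii) is in [7]. Not every acyclic curve is such a limit, as the continuum of Case and Chamberlin ([5]) shows. The obstruction in the converse is a determinant, as in [16] and [4].

\begin{stmt}{Theorem 10.1}
The following conditions on $X$ are equivalent.
\begin{itemize}
\item[(i)] $X$ is an acyclic curve.
\item[(ii)] $\Theta$ is bijective for every $A$ of stable rank one.
\item[(iii)] $\Theta$ is injective for every $A$ of stable rank one.
\end{itemize}
When they hold, $\Theta^{-1}$ is uniformly continuous, with a modulus independent of $A$.
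\end{stmt}

\begin{proof}
Let us begin with a uniqueness statement. Let $Z$ be a compact metric space with $\dim Z\le1$, and let $\pi:Z\to\Gamma$ be liftable. Adding edges if necessary, we may suppose that $\Gamma$ is connected. For $r>0$, let $R_r$ be the set of pairs in $\Gamma\times\Gamma$ whose coordinates all differ by at most $r$.

Take $\pi_i$ and $v_j$ from Theorem 8.2, and identify each edge with $[0,1]$. By uniform continuity there is $\delta>0$, independent of $A$, such that $d_W(\varphi,\psi)<\delta$ implies $d_W(\varphi\pi_i^*,\psi\pi_i^*)<r$ for all $i$. The interval is crown-free (see Proposition 11.1). So by Theorem 9.1 each $\varphi\pi_i^*$ can be carried to $\psi\pi_i^*$ along $R_r$. Form the direct sum, apply Theorem 8.2, and remove the vertices $v_j$ one at a time by Corollary 5.2. We find that
\begin{equation}\label{unique}
d_W(\varphi,\psi)<\delta\ \Longrightarrow\ \varphi\pi^*\text{ can be carried to }\psi\pi^*\text{ along }R_r .
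\end{equation}
In particular, by Lemma 2.1, $d_W(\varphi,\psi)=0$ implies $\varphi\pi^*\approx\psi\pi^*$.

Assume (i). Given $\eta>0$, let $\pi:X\to\Gamma$ be a canonical map to the nerve of a cover of multiplicity at most two by sets of diameter less than $\eta$. Each $1$-Lipschitz function on $X$ is within $\eta$ of $\tilde f\circ\pi$, where $\tilde f$ is affine and takes at each vertex a value of that function on the corresponding set. Such an $\tilde f$ varies by at most $r|V|\,\mathrm{diam}\,X$ on pairs in $R_r$. By (\ref{unique}) and Lemma 2.1,
$$d_W(\varphi,\psi)<\delta\ \Longrightarrow\ d_U(\varphi,\psi)\le2\eta+r|V|\,\mathrm{diam}\,X .$$
This proves injectivity and the uniform continuity of the inverse.

To prove surjectivity, let $\alpha\in\Hom_1(\Cu\C(X),\Cu A)$. We first show that, for any map $\pi$ from $X$ to a graph $\Gamma$, there is a homomorphism $\Psi:\C(\Gamma)\to A$ with $\Psi[W]=\alpha[\pi^{-1}W]$ for all open $W$. We may suppose that $\Gamma$ is connected, since such a homomorphism vanishes on functions supported in added edges.

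By (C5), there are such homomorphisms for the maps $\pi_i$ of Theorem 8.2. By (C4), their direct sum $\Phi:\C(\Gamma)\to\M_{p+1}(A)$ satisfies
$$\Phi[W]=\alpha[\pi^{-1}W]+\sum_j1_W(v_j)[1].$$
It remains to remove the points $v_j$, one at a time.

Suppose, then, that $\Phi:\C(\Gamma)\to\M_{n+1}(A)$ satisfies $\Phi[W]=\beta[W]+1_W(v)[1]$, where $\beta$ is a Cuntz semigroup morphism with $\beta[\Gamma]=n[1]$. The closed submodule generated by the range of $\Phi(\C_0(\Gamma\setminus\{v\}))$ has class at most $n[1]$. By (C1) it embeds in $A^n$. This transports $\Phi$ to a homomorphism $\C_0(\Gamma\setminus\{v\})\to\M_n(A)$; let $\Psi$ be its unital extension.

We have $\Psi[W]=\beta[W]$ if $v\notin W$. If $v\in W$, take an open set $W'$ with $v\in W'\subseteq\overline{W'}\subseteq W$, and put $O=\Gamma\setminus\overline{W'}$. Then
$$\Psi[W']+\beta[O]\le n[1]\ll n[1]\le\beta[W]+\beta[O].$$
By (C2), $\Psi[W']\le\beta[W]$, and hence $\Psi[W]\le\beta[W]$. The reverse inequality follows in the same way.

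By Freudenthal's theorem (see [9]), $X$ is an inverse limit of graphs $\Gamma_k$, with bonding maps $b_k:\Gamma_{k+1}\to\Gamma_k$ and projections $\kappa_k:X\to\Gamma_k$. The groups $H^1(\Gamma_k;\Z)$ are finitely generated and have direct limit zero. Passing to a subsequence, we may therefore suppose that each $b_k$ is liftable.

Choose $\Psi_k:\C(\Gamma_k)\to A$ with $\Psi_k[W]=\alpha[\kappa_k^{-1}W]$, and put $\psi_k=\Psi_{k+1}b_k^*$. Since $d_W(\psi_{k+1},\Psi_{k+1})=0$, the uniqueness statement gives $\psi_{k+1}b_k^*\approx\psi_k$. Conjugate the $\psi_k$ successively, so as to make the errors summable on a dense set. In the limit we obtain $\varphi:\C(X)\to A$ with $\varphi\kappa_k^*\approx\psi_k$ for all $k$. Every open subset of $X$ is an increasing union of sets $\kappa_k^{-1}W_k$. So $\varphi$ induces $\alpha$, by (C4), and (ii) holds.

Clearly (ii) implies (iii). Suppose finally that (i) fails. There are a closed set $Z\subseteq X$ and a continuous unimodular function $\theta$ on $Z$ with no continuous logarithm. Embed $X$ in the Hilbert cube $Q$, and extend $\theta$ to an element of $\C(Q)$ which is unimodular near $Z$. Open subsets of $Q$ are locally path connected. Hence, for large $k$, the $1/k$-neighbourhood of $Z$ contains a loop $\gamma_k:\R/\Z\to Q$ such that $\theta\circ\gamma_k$ has non-zero degree.

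Choose $n_k$ so that $\gamma_k$ moves by less than $1/k$ on intervals of length $1/n_k$. Define $\varphi_k,\psi_k:\C(Q)\to B_k=\C([0,1],\M_{n_k})$ by
$$\varphi_k(f)(t)=\mathrm{diag}\big(f(\gamma_k(t+j/n_k))\big)_{j=1}^{n_k},\qquad\psi_k(f)(t)=\varphi_k(f)(0).$$
The algebra $A=\prod B_k/\bigoplus B_k$ has stable rank one, since every element of each $B_k$ has approximate polar decompositions with a unitary factor. The induced homomorphisms $\varphi$ and $\psi$ into $A$ factor through $\C(Z)$, and so through $\C(X)$.

Let $a$ be a positive matrix over $\C(Q)$. After a cyclic permutation of blocks, $\varphi_k(a)(t)$ is close to $\psi_k(a)(t)$, with an error tending to zero uniformly in $t$. Their ordered eigenvalues are therefore close. By Lemma 8.1, $\varphi_k(a)$ and $\psi_k(a)$ are approximately unitarily equivalent to the diagonal matrices of their ordered eigenvalues. It follows that $\varphi(a)$ and $\psi(a)$ are unitarily equivalent. Hence $\Theta\varphi=\Theta\psi$.

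If $\varphi\approx\psi$, then for large $k$ there is a unitary $u\in B_k$ with
$$u\varphi_k(\theta)u^*\psi_k(\theta)^*=e^{ih},\qquad h=h^*\in B_k,\quad\|h\|\le\pi/3 .$$
As $t$ runs through $[0,1]$, the argument of the determinant of the right side changes by at most $2\pi n_k/3$. That of the left side changes by a non-zero multiple of $2\pi n_k$. So $\varphi\not\approx\psi$, and (iii) fails.
\end{proof}

\sect{11}The following examples of crown-free spaces are known in combinatorial form (cf.~[10], [11]). The verification uses nothing from the preceding sections.

\begin{stmt}{Proposition 11.1}
A metric space is crown-free in each of the following cases.
\begin{itemize}
\item[(i)] It is a subset of an $\R$-tree (for instance, an ultrametric space).
\item[(ii)] It has a linear order such that $x<y<z$ implies $d(x,y),d(y,z)\le d(x,z)$.
\end{itemize}
\end{stmt}

\begin{proof}
Suppose that $\Delta_r$ contains a crown. We shall select one of the points $x_i$, say $x$, and name its two neighbours among the $y_j$ as $y$ and $y'$. Let $x'$ be the other neighbour of $y$ among the $x_i$. Then $d(x',y')>r$, and so it is enough to prove that
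$$d(x',y')\le\max\{d(x',y),d(x,y),d(x,y')\}.$$

In case (i), let $|p|$ be the distance from $p$ to a fixed root, and put $(p|q)=\frac12(|p|+|q|-d(p,q))$. Choose $x$ with $|x|$ largest, and arrange that $|y'|\le|y|$. In a tree,
$$(x'|y')\ge\min\{(x'|y),(x|y),(x|y')\}.$$
Together with $|x'|\le|x|$ and $|y'|\le|y|$, this gives the inequality.

In case (ii), choose $x$ least, and arrange that $y<y'$. If $x'\le y'$, then $d(x',y')\le d(x,y')$. Otherwise $d(x',y')\le d(x',y)$.
\end{proof}

For example, a circular arc with the Euclidean metric is crown-free if and only if it subtends an angle of at most $\pi$. Such an arc satisfies (ii), while a longer one contains the vertices of a rectangle, which form a hole. (The same bound on the angle appears in [14].)

For geodesic spaces no gauge is needed, and Theorems 4.1 and 10.1 have the same range.

\begin{stmt}{Corollary 11.2}
For a compact geodesic space $X$, the following conditions are equivalent.
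\begin{itemize}
\item[(i)] $X$ is an $\R$-tree.
\item[(ii)] $\Theta$ is a bijective isometry from $d_U$ to $d_W$ for every $A$ of stable rank one.
\item[(iii)] $\Theta$ is injective for every $A$ of stable rank one.
\end{itemize}
\end{stmt}

\begin{proof}
Condition (i) implies (ii) by Proposition 11.1 and Theorem 4.1, and (ii) implies (iii). If (iii) holds, then by Theorem 10.1 the space contains no simple closed curve. A geodesic space with this property is an $\R$-tree.
\end{proof}

\sect{12}The metrics of [6] and [7] are defined by means of generators, and in this form too the constant is one. For positive contractions $a$ and $b$, let $d_0(a,b)$ be the distance of [6]: the infimum of the numbers $r\ge0$ such that
$$[(a-t-r)_+]\le[(b-t)_+]\quad\text{and}\quad[(b-t-r)_+]\le[(a-t)_+]\qquad(t\ge0).$$
By Corollary 9.1 of [6], $d_0(a,b)\le\|uau^*-b\|$ for every unitary $u$. The estimate below is therefore optimal.

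Let $T$ be a finite tree with root $v_0$. For an edge $e$, let $g_e$ be the continuous function which rises linearly from $0$ to $1$ along $e$, in the direction away from the root, and is constant on each other edge.

\begin{stmt}{Theorem 12.1}
Let $A$ be a C*-algebra of stable rank one, not necessarily unital. Let $\varphi,\psi:\C_0(T\setminus\{v_0\})\to A$ be homomorphisms, and let $\epsilon>0$. There is a unitary $u\in A^\sim$ such that, for every edge $e$,
$$\|u\varphi(g_e)u^*-\psi(g_e)\|<d_0(\varphi(g_e),\psi(g_e))+\epsilon .$$
\end{stmt}

\begin{proof}
Adjoin units to the algebras and the homomorphisms. Consider first the case $T=[0,1]$, with generator $g$, and let us show that $d_W(\varphi,\psi)\le d_0(\varphi(g),\psi(g))$. The argument is the cancellation argument of [6].

Let $r>d_0(\varphi(g),\psi(g))$, and write $\varphi(s,t)$ for $\varphi[\,]s,t[\,\cap[0,1]\,]$. Then $\varphi(s+r,\infty)\le\psi(s,\infty)$ for all real $s$, and likewise with $\varphi$ and $\psi$ interchanged. For $s<t$ and small $\eta>0$,
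\begin{align*}
\varphi(s+\eta,t-\eta)+\varphi(t-\eta,\infty)&\ll\varphi(s,\infty)\le\psi(s-r,\infty)\\
&\le\psi(s-r,t+r)+\psi(t+r-\eta,\infty)\\
&\le\psi(s-r,t+r)+\varphi(t-\eta,\infty).
\end{align*}
By (C2), $\varphi(s,t)\le\psi(s-r,t+r)$.

If $U$ is open in $[0,1]$ and $r'>r$, then the $r'$-neighbourhood of $U$ in $\R$ is a finite disjoint union of intervals $]s_i-r,t_i+r[$, and the intervals $]s_i,t_i[$ cover $U$. Summing over $i$ gives $\varphi[U]\le\psi[U_{r'}]$. By symmetry, $d_W(\varphi,\psi)\le r$.

For a general tree, put $r_e=d_0(\varphi(g_e),\psi(g_e))+\epsilon/2$ and
$$R=\{(x,y):|g_e(x)-g_e(y)|\le r_e\text{ for all }e\}.$$
Let $\pi_e:T\to e$ be the nearest point retraction. By the preceding paragraphs and Theorem 9.1, each $\varphi\pi_e^*$ can be carried to $\psi\pi_e^*$ along $R$.

For every $x$, the family $(\pi_e(x))_e$ consists of $x$ together with each vertex $v$ repeated $\deg v-1$ times. By Lemma 8.1, $\bigoplus\pi_e^*$ is approximately unitarily equivalent to the direct sum of the identity map and these vertex evaluations. Remove the latter by Corollary 5.2. Then $\varphi$ can be carried to $\psi$ along $R$, and Lemma 2.1 gives the conclusion.
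\end{proof}

Applied to the stabilization of $A$, with a single edge, this shows that the semigroup isomorphism in Theorem 4.1 of [6] is an isometry. In general it removes the factor $2N+2$ from Theorems 2 and 3 of [7].

One question is not settled here. For a single metric which is not geodesic, the equality $d_U=d_W$ for all $A$ holds if $X$ is crown-free, and it implies that $X$ is an acyclic curve. We have not determined where between these two conditions it lies. The necessity in Theorem 4.1 uses either $d_S$ or a change of gauge.

\end{document}
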